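\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\Cp}{\overline{\mathbb{C}}_+}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The Semiclassical Modified Nonlinear Schr\"odinger Equation: Eigenvalues Outside the Shadow and the Number of Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the discrete spectrum of the scattering problem for the modified nonlinear Schr\"odinger equation with data $Ae^{iS/\e}$ as $\e\downarrow0$. DiFranco and Miller confined it to a ``shadow'' region together with a collar about both coordinate axes. Without assuming analytic data, (i) we show that the axes can be replaced by one explicit segment of the imaginary axis, (ii) we prove that outside the shadow this segment attracts order $1/\e$ eigenvalues, which lie exponentially close to it and obey an explicit Weyl law, and (iii) for a broad class of data we find the total number of eigenvalues with an error $O(\log(1/\e))$. In particular, modulationally stable data, whose shadow is empty, can generate order $1/\e$ solitons. We also disprove the conjecture of DiFranco and Miller on exact confinement of the eigenvalues to a hyperbola.
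\end{abstract}
\maketitle

\section{Introduction}
The modified nonlinear Schr\"odinger (MNLS) equation
\begin{equation}\label{MNLS}
i\e\frac{\partial\phi}{\partial t}+\frac{\e^2}{2}\frac{\partial^2\phi}{\partial x^2}+|\phi|^2\phi+i\alpha\e\frac{\partial}{\partial x}\left(|\phi|^2\phi\right)=0\,,\qquad\alpha>0\,,\quad\e>0\,,
\end{equation}
is an integrable model for short optical pulses. A Galilean boost turns it into the derivative NLS equation. Its semiclassical limit is the limit $\e\downarrow0$ of the Cauchy problem with data $\phi(x,0)=A(x)e^{iS(x)/\e}$, where the real functions $A$ and $S$ are held fixed. The solitons in the solution correspond to the eigenvalues of the Kaup--Newell problem \cite{KN}
\begin{equation}\label{Lax}
\e\frac{d\mathbf v}{dx}=\begin{bmatrix}\Lambda&2ik\phi\\2ik\phi^*&-\Lambda\end{bmatrix}\mathbf v\,,\qquad\Lambda:=-\frac{2i}{\alpha}\left(k^2-\frac14\right).
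\end{equation}
These are the values of $k$ with $\im\{k^2\}\ne0$ for which a nonzero solution decays in both directions. They come in quartets $\pm k,\pm k^*$, and we count each quartet once.

DiFranco and Miller \cite{DM} found that the limit is organized by the sign of $Q:=\alpha^2A^2+\alpha S'-1$. The data are modulationally stable where $Q>0$ and unstable where $Q<0$. Their main theorem extends an unpublished estimate of Deift, Venakides, and Zhou for the Zakharov--Shabat problem. It implies that a fixed $k$ off the axes is not an eigenvalue for small $\e$, unless it lies in a \emph{hyperbolic shadow} cast by the unstable part of the data. The estimate degenerates on the real and imaginary axes. It therefore leaves a ``collar'' around both axes, and it does not decide whether the collar contains any eigenvalues.

The question is most pressing for stable data. Their shadow is empty, and their spectral transform was compared in \cite{DMM} with that of the defocusing NLS equation, which has no discrete spectrum. One might conclude that stable data have no solitons. We will see that this is false. Our results are the following.
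\begin{itemize}
\item[(i)] All eigenvalues approach the union of the shadow and an explicit segment $\cK$ of the imaginary $k$-axis. The rest of the collar is empty (Theorem~\ref{thm:bound}).
\item[(ii)] Outside the shadow, the eigenvalues near $\cK$ are exponentially close to it and obey a Weyl law (Theorems~\ref{thm:bound} and \ref{thm:weyl}). Unless $\cK$ reduces to a point, this determines exactly the limit set of the spectrum outside the shadow.
\item[(iii)] For smooth data with exponential tails and suitable boundary values of $S'$, the total number $N$ of eigenvalues is given by an explicit integral (Theorem~\ref{thm:total}). For instance, if $\alpha S'>1$ at both ends of the line, then
\begin{equation}\label{intro}
N=\frac1{2\pi\alpha\e}\int_{-\infty}^{+\infty}\left[1-\alpha S'(x)\right]_+dx+O\left(\log\frac1\e\right).
\end{equation}
The leading term does not depend on the amplitude. The formula holds whether or not the data are stable.
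\end{itemize}

To our knowledge, no such laws were known for \eqref{Lax} with general data. The eigenvalues of one hypergeometric family were computed in \cite{DM}; see also \cite{DM2,JLPS}. Formal Bohr--Sommerfeld rules for soliton equations are reviewed in \cite{Kam}, and a formal WKB analysis of \eqref{Lax} for real periodic potentials of the derivative NLS equation is given in \cite{WZBK}. For the Zakharov--Shabat problem, exact counts are known for single-lobe potentials without a phase \cite{KS}, while the WKB theory with a fast phase \cite{M01,FHK} relies on analyticity. The nearest relative of the eigenvalues in (ii) is the embedded eigenvalue of the algebraic soliton, which can move off the imaginary axis under perturbation \cite{KPR}.

The mechanism behind (ii) is the following. For imaginary $k$ the problem conserves an indefinite Hermitian form. Where $\alpha S'<1$ there may be wells in which the propagating modes have the opposite (Krein) signature to those at infinity. Tunneling then pushes their levels off the axis, as in the Schiff--Snyder--Weinberg effect for the Klein--Gordon equation \cite{SSW}. Our proofs use several classical devices: positive commutator and Agmon estimates, Pr\"ufer rotation numbers \cite{JM}, and the zero-counting arguments of Littlewood and Backlund \cite{Tit}. The diagonalization in Section~\ref{sec:WKB} is that of \cite{DM}. The argument principle was applied to the Kaup--Newell problem, with $\e$ fixed, by Bahouri and Perelman \cite{BP}.

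Section~\ref{sec:problem} sets up the problem and proves a WKB estimate. Sections~\ref{sec:bounds}, \ref{sec:weyl}, and \ref{sec:total} contain the results (i), (ii), and (iii). In Section~\ref{sec:KS} we disprove the analogue of the Klaus--Shaw theorem proposed in \cite{DM}. Two standard tools are recalled in the appendix.

\subsection*{Notation.}
We write $[f]_+:=\max(f,0)$, $\Rb:=[-\infty,+\infty]$, and $\Cp$ for the closed upper half-plane. Vectors and matrices are in boldface, an asterisk denotes complex conjugation, and a dagger denotes the conjugate transpose. Integrals without limits are over $\R$, and $\|\cdot\|_p$ is the norm of $L^p(\R)$. The constants $c,C>0$ may depend on $A$, $S$, and $\alpha$, but not on $\e$.

\section{The Spectral Problem}\label{sec:problem}
\subsection{Normal form.}
We assume throughout that $A\ge0$ and $S'$ are absolutely continuous, with
\[
A,\ A',\ S''\in L^1(\R)\,.
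\]
(The main theorem of \cite{DM} has Lipschitz conditions in place of $A'\in L^1(\R)$. The latter is assumed in the scattering theory of that paper.) Set
\[
h:=2\alpha\e\,,\quad\kappa:=2k\,,\quad\zeta:=\kappa^2\,,\quad a:=2\alpha A\,,\quad U:=\alpha S'-1\,,\quad W:=U+\tfrac12a^2\,,\quad b:=\zeta+U\,.
\]
Then $Q=U+\frac14a^2$. The functions $a,U,W,Q$ are continuous on $\Rb$, and $a(\pm\infty)=0$. We take $\kappa=\kappa_1+i\kappa_2$ in the closed first quadrant, so that $\zeta=s+iy\in\Cp$. The positive and negative $\zeta$-axes correspond to real and imaginary $k$. The vector $\mathbf w:=(e^{-iS/(2\e)}v_1,e^{iS/(2\e)}v_2)^T$ satisfies
\begin{equation}\label{sys}
h\mathbf w'=i\mathbf M\mathbf w\,,\qquad\mathbf M:=\begin{bmatrix}-b&\kappa a\\\kappa a&b\end{bmatrix}.
\end{equation}
The eigenvalues of $\mathbf M$ are $\pm\omega$, where
\begin{equation}\label{omega}
\omega^2=b^2+\zeta a^2=(\zeta+W)^2-a^2Q\,.
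\end{equation}

Let $\vartheta(x):=h^{-1}\int_0^xb\,dx'$, and let $\mathbf w=e^{-i\vartheta}\mathbf m$ be the solution with $\mathbf m(-\infty)=(1,0)^T$. Define
\[
T(\zeta):=m_1(+\infty;\zeta)\,.
\]
As recalled in the appendix, $T$ is continuous on $\Cp$ and analytic for $y>0$, and
\begin{equation}\label{Tbasic}
T(0)=1\,,\qquad|T(\zeta)|\le e^{|\kappa|\|a\|_1/h}\,,\qquad|m_1|^2-|m_2|^2=1\ \text{ for }\zeta\le0\,.
\end{equation}
The zeros of $T$ with $y>0$ are the eigenvalues, one for each quartet. We count them with their multiplicity as zeros. By \eqref{Tbasic}, $T$ has no zeros on $(-\infty,0]$.

\subsection{The shadow and the segment.}
In the $\zeta$-plane the hyperbolae of \cite{DM} become vertical lines. Their shadow, together with its real base points, becomes the compact set
\[
\cS:=\left\{-W(x)+iy\ :\ x\in\Rb\,,\ Q(x)\le0\,,\ 0\le y\le a(x)\sqrt{-Q(x)}\right\}.
\]
If a real number $s$ is not in $\cS$, then the vertical line through $s$ misses $\cS$. We also define
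\begin{equation}\label{K}
\cK:=[-\ell,0]\,,\qquad\ell:=\max\left\{W-a\sqrt{[Q]_+}\ :\ x\in\Rb\,,\ U(x)\le0\le W(x)\right\},
\end{equation}
with $\cK:=\emptyset$ if there is no such $x$. We have $\ell\ge0$ because $W^2-a^2Q=U^2$. In the $k$-plane, $\cK$ is the segment $|k|\le\sqrt\ell/2$ of the imaginary axis.

Two elementary facts will be used repeatedly. First, by the definition of $\cS$,
\begin{equation}\label{fact1}
s\in\R\setminus\cS\ \text{ and }\ s+W(x)=0\quad\Longrightarrow\quad Q(x)>0\ \text{ and }\ \omega(x;s)^2=-a^2Q\le0\,.
\end{equation}
Second, for $\zeta=s=-\nu^2$ with $\nu>0$,
\begin{equation}\label{fact2}
\omega(x;s)^2\ge0\ \text{ and }\ b<0<s+W\quad\Longrightarrow\quad a>2\nu\,,\quad U<0\,,\quad s\in\cK\,.
\end{equation}
Indeed, the hypotheses give $\nu a\le-b<a^2/2$, so $a>2\nu$ and $U=b+\nu^2\le\nu(\nu-a)<0$. They also give $W>0$ and $s+W\ge a\sqrt{[Q]_+}$.

Let $\cD:=\Cp\setminus\cS$. If $\zeta\in\cD$ and $y>0$, then $\omega^2\notin[0,\infty)$ for every $x\in\Rb$, and we choose the root with $\im\omega>0$. Since $\re\omega\,\im\omega=(s+W)y$, the numbers $\omega$ and $\zeta+W$ lie in a common quadrant. By \eqref{fact1}, this root extends continuously to $\Rb\times\cD$, with
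\begin{equation}\label{boundary}
\re\omega(x;s)=\sgn(s+W)\sqrt{[\omega^2]_+}\,,\qquad s\in\R\setminus\cS\,.
\end{equation}
The quadrant property and \eqref{omega} give $|\omega-\zeta-W|\le\min(a|Q|^{1/2},a^2|Q|/|\zeta+W|)$. Hence
\begin{equation}\label{Phi}
\Phi(\zeta):=-i\int(\omega-b)\,dx
\end{equation}
is continuous on $\cD$ and analytic in its interior, and $\Phi(\zeta)\to-\frac i2\|a\|_2^2$ as $\zeta\to\infty$.

\subsection{A WKB estimate.}\label{sec:WKB}
Fix $\zeta\in\Cp$, possibly in $\cS$. We call a continuous root $\omega$ of \eqref{omega} on $\Rb$ \emph{admissible} if it never vanishes, $\im\omega\ge0$, and $\omega=b$ at $x=\pm\infty$. Given such a root, define $\Phi$ by \eqref{Phi}. Define a continuous $\theta$ with $\theta(-\infty)=0$ by $\cos\theta=b/\omega$ and $\sin\theta=\kappa a/\omega$, and set
\[
\gamma:=\frac{\theta'}2=\frac{\kappa(a'b-aU')}{2\omega^2}\in L^1(\R)\,.
\]
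Let $\mathbf z$ be the solution of
\begin{equation}\label{z}
z_1'=-\gamma z_2\,,\qquad z_2'=\frac{2i\omega}hz_2+\gamma z_1\,,\qquad\mathbf z(-\infty)=(1,0)^T.
\end{equation}
It exists by Volterra iteration, because $\im\omega\ge0$.

\begin{lem}\label{lem:frame}
If $\omega$ is admissible, then $T=\pm z_1(+\infty)e^{\Phi/h}$. Moreover, for every $g\in W^{1,1}(\R)$,
\begin{equation}\label{z2}
\sup|z_2|\le e^{\|\im\gamma\|_1}\left(\|\gamma-\omega g\|_1+h\|g'\|_1+h\|g\gamma\|_1\right).
\end{equation}
\end{lem}
\begin{proof}
The vectors $\mathbf e_1:=(\cos\frac\theta2,-\sin\frac\theta2)^T$ and $\mathbf e_2:=(\sin\frac\theta2,\cos\frac\theta2)^T$ are eigenvectors of $\mathbf M$ for $-\omega$ and $\omega$. They satisfy $\mathbf e_1'=-\gamma\mathbf e_2$ and $\mathbf e_2'=\gamma\mathbf e_1$. Substitution into \eqref{sys} therefore shows that
\begin{equation}\label{mz}
\mathbf m=(z_1\mathbf e_1+z_2\mathbf e_2)\exp\left(-\frac ih\int_{-\infty}^x(\omega-b)\,dx'\right).
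\end{equation}
Since $\theta(+\infty)\in2\pi\mathbb Z$, the formula for $T$ follows.

From \eqref{z} we get $(|\mathbf z|^2)'\le2|\im\gamma|\,|\mathbf z|^2$, so $|\mathbf z|\le e^{\|\im\gamma\|_1}$. The function $\tilde z:=z_2+hgz_1/(2i)$ vanishes at $-\infty$ and satisfies
\[
\tilde z'=\frac{2i\omega}h\tilde z+(\gamma-\omega g)z_1+\frac h{2i}(g'z_1-g\gamma z_2)\,.
\]
Integrating, and using $\im\omega\ge0$ and $\|g\|_\infty\le\|g'\|_1$, gives \eqref{z2}.
\end{proof}

For large $|\zeta|$ the root chosen on $\cD$ is admissible, and both $\theta$ and $\|\gamma\|_1$ are $O(|\zeta|^{-1/2})$. Taking $g=0$ in \eqref{z2}, we find that
\begin{equation}\label{large}
m_1(x;\zeta)=\left(1+O(|\zeta|^{-1/2})\right)\exp\left(-\frac ih\int_{-\infty}^x(\omega-b)\,dx'\right),\qquad\zeta\to\infty\,,
\end{equation}
uniformly in $x\in\Rb$ and $h>0$.

\begin{lem}\label{lem:WKB}
Let $F\subset\cD$ be a closed subset of $\mathbb C$ such that $\omega\ne0$ on $\Rb\times F$. Then $T=\pm e^{\Phi/h}(1+o(1))$ as $h\downarrow0$, uniformly on $F$.
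\end{lem}
\begin{proof}
By \eqref{large} we may assume that $F$ is compact. Then $\omega$ is bounded, and the functions $\gamma/\omega$ form a compact subset of $L^1(\R)$. Given $\eta>0$, finitely many $g\in C_c^\infty(\R)$ therefore suffice to make $\|\gamma-\omega g\|_1\le\eta$ for every $\zeta\in F$. Thus \eqref{z2} shows that $\sup|z_2|\to0$ uniformly on $F$. Finally, $|z_1-1|\le\|\gamma\|_1\sup|z_2|$.
\end{proof}

\section{Bounds on the Discrete Spectrum}\label{sec:bounds}
Our first result removes the collar everywhere except along $\cK$.

\begin{thm}\label{thm:bound}
The following statements hold.
\begin{itemize}
\item[(a)] Let $\mathcal N$ be an open set containing $\cS\cup\cK$. For all sufficiently small $\e$, every zero of $T$ in $\Cp$ lies in $\mathcal N$.
\item[(b)] Let $I\subset(-\infty,0)$ be compact and disjoint from $\cS$. There is a $c>0$ such that, for all sufficiently small $\e$, every eigenvalue with $\re\zeta\in I$ satisfies $\im\zeta\le e^{-c/\e}$.
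\end{itemize}
\end{thm}

Lemma~\ref{lem:WKB} is of no use near those points of the negative axis at which there are real turning points. There we use two exact identities instead. For a solution of \eqref{sys}, set
\[
n_0:=|w_1|^2+|w_2|^2\,,\qquad n_1+in_2:=2w_1^*w_2\,,\qquad n_3:=|w_1|^2-|w_2|^2\,.
\]
Then $|n_j|\le n_0$, and direct differentiation with $y=2\kappa_1\kappa_2$ gives
\begin{equation}\label{bloch}
\frac h2n_1'=-(s+U)n_2-\kappa_2an_0\,,\qquad\frac h2n_3'=\kappa_1(2\kappa_2n_0-an_2)\,.
\end{equation}

\begin{lem}\label{lem:krein}
Let $s_o<0$ and $s_o\notin\cS$. There are a disk centered at $s_o$ and a constant $c>0$ such that, for small $h$, every eigenvalue in the disk satisfies $y\le e^{-c/h}$. If $s_o\notin\cK$, the disk contains no eigenvalues for small $h$.
\end{lem}
\begin{proof}
For real functions $\tau(x)$ and $\beta(x)$, the identities \eqref{bloch} give
\begin{equation}\label{mourre}
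\frac h2(\tau n_3+\kappa_1\beta n_1)'\ge\kappa_1\Psi n_0-\frac h2\left(|\tau'|+\kappa_1|\beta'|\right)n_0\,,\qquad\Psi:=\kappa_2(2\tau-\beta a)-|\tau a+\beta(s+U)|\,.
\end{equation}
We will choose $\tau$ and $\beta$ so that $\Psi$ is positive. During this construction $\zeta=s_o=-\nu^2$, so that $\kappa_2=\nu$.

Let $\mathcal A:=\{x\in\Rb:|b|\ge\nu a\}$ be the set where $\omega^2\ge0$. At a point of $\mathcal A$ with $a>0$, we have $b\ne0$, and $s_o+W\ne0$ by \eqref{fact1}. Let $\mathcal A_-$ be the part of $\mathcal A$ where $b<0<s_o+W$, and let $\mathcal A_+:=\mathcal A\setminus\mathcal A_-$. By \eqref{fact2}, $a>2\nu$ on $\mathcal A_-$. It follows that $\mathcal A_-$ is both open and closed in $\mathcal A$, and that $\pm\infty\in\mathcal A_+$. Choose a smooth $\tau$ equal to $\pm1$ on a neighborhood of $\mathcal A_\pm$ in $\Rb$. Then $\supp\tau'$ is a compact subset of $\R\setminus\mathcal A$. If $s_o\notin\cK$, then $\mathcal A_-$ is empty by \eqref{fact2}, and we take $\tau\equiv1$.

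At each $x\in\Rb$ there is a number $\beta$ for which $\Psi>0$.

\smallskip\noindent{\bf Case 1:} $x\notin\mathcal A$. Then $\nu a>|b|$, so $\Psi\to+\infty$ as $\beta\to-\infty$.

\smallskip\noindent{\bf Case 2:} $x\in\mathcal A$ and $a=0$. Then $\tau=1$, and $\beta=0$ gives $\Psi=2\nu$.

\smallskip\noindent{\bf Case 3:} $x\in\mathcal A$ and $a>0$. The choice $\beta=-\tau a/b$ gives $\Psi=2\nu\tau(s_o+W)/b$. This is positive, because $b<s_o+W$ and so these two numbers have opposite signs exactly on $\mathcal A_-$.

\smallskip
Each of these constant choices works in a neighborhood of $x$, and $\Psi$ is concave in $\beta$. A finite partition of unity on $\Rb$ therefore gives a smooth $\beta$, constant near $\pm\infty$, for which $\Psi\ge2c>0$ on $\Rb$. By continuity, $\Psi\ge c$ for all $\zeta$ near $s_o$.

Now let such a $\zeta$ be an eigenvalue, and normalize its eigenfunction by $\int n_0\,dx=1$. Integrating \eqref{mourre} yields
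\begin{equation}\label{kappa1}
\kappa_1(c-Ch)\le Ch\int_{\supp\tau'}n_0\,dx\,.
\end{equation}
If $\tau\equiv1$, this is impossible for small $h$, because $\kappa_1>0$.

In general, cover $\supp\tau'$ by finitely many intervals $[x_1,x_2]$ with the following property: for some $r,c_1>0$ and all $\zeta$ near $s_o$, we have $\kappa_2a-|s+U|\ge c_1$ on $[x_1-r,x_2+r]$. On this larger interval, \eqref{bloch} gives
\[
-hn_1'\ge2c_1n_0\ge2c_1|n_1|\,.
\]
Hence, starting from any $x\in[x_1,x_2]$, the function $|n_1|$ grows at least at the exponential rate $2c_1/h$ in one of the two directions. Therefore $1\ge\frac r2|n_1(x)|e^{c_1r/h}$. It follows that
\[
\int_{x_1}^{x_2}n_0\,dx\le\frac h{2c_1}\left(n_1(x_1)-n_1(x_2)\right)\le Che^{-c_1r/h}\,.
\]
By \eqref{kappa1}, $y=2\kappa_1\kappa_2$ is exponentially small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We first locate the points $\zeta\in\cD$ at which $\omega$ vanishes for some $x\in\Rb$. No such point has $y>0$ or large modulus. If $\zeta>0$, then $\omega=0$ forces $a=0$ and $\zeta=-U=-W=-Q$, so that $\zeta\in\cS$. If $\zeta=0$, it forces $U=0\le W$, so that $0\in\cK$.

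For part (a), let $F:=\Cp\setminus\mathcal N$. The points of $F$ at which $\omega$ vanishes somewhere form a compact subset of $(-\infty,0)\setminus(\cS\cup\cK)$. Cover this subset by finitely many open disks from Lemma~\ref{lem:krein}, chosen so small that they avoid $[0,\infty)$. For small $h$ they contain no zeros of $T$. Lemma~\ref{lem:WKB} applies to the rest of $F$.

For part (b), use the same argument with $F:=\{\zeta\in\Cp:s\in I\}\subset\cD$. Now the disks contain only eigenvalues with $y\le e^{-c/h}$.
\end{proof}

\begin{cor}\label{cor:none}
If $\inf\alpha S'>1$, then for small $\e$ there are no eigenvalues, and $T$ has no real zeros.
\end{cor}
\begin{proof}
Both $\cS$ and $\cK$ are empty, so we may take $\mathcal N=\emptyset$.
\end{proof}

\section{Distribution of the Eigenvalues}\label{sec:weyl}
We now show that the segment $\cK$ is really occupied. For $s<0$, let $N(s)$ be the number of eigenvalues with $\re\zeta<s$. In the $k$-plane, these are the eigenvalues above one of the hyperbolae of \cite{DM}. Define
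\[
G(s):=\int_{\{U<0<s+W\}}\sqrt{\left[(s+W)^2-a^2Q\right]_+}\,dx\,.
\]
By \eqref{fact2}, the integrand is supported in the bounded set where $a\ge2\sqrt{-s}$. The function $G$ is nondecreasing. By \eqref{fact1} and dominated convergence, it is continuous at every negative $s\notin\cS$.

\begin{thm}\label{thm:weyl}
For every $s<0$ with $s\notin\cS$,
\[
\lim_{\e\downarrow0}\e N(s)=\frac{G(s)}{2\pi\alpha}\,.
\]
\end{thm}

The proof compares the phase of $T$ on the negative axis with its phase just above the axis. By \eqref{Tbasic}, $m_1$ does not vanish on $\Rb\times(-\infty,0]$. It therefore has a continuous argument there that vanishes at $x=-\infty$. We write $\arg T(s)$ for the value of this argument at $x=+\infty$.

\begin{lem}\label{lem:rotation}
For $s=-\nu^2\le0$ we have $|h\arg T(s)|\le\nu\|a\|_1$, and
\[
\lim_{h\downarrow0}h\arg T(s)=-\int\left(\sgn(b)\sqrt{[\omega^2]_+}-b\right)dx\,.
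\]
\end{lem}
\begin{proof}
Since $hm_1'=-\nu am_2$ and $|m_2|<|m_1|$, we have $|h(\arg m_1)'|\le\nu a$. This proves the bound. The integrand in the lemma is also bounded by $\nu a$. It is therefore enough to show, for each bounded interval $J$, that $h$ times the increment of $\arg w_1$ over $J$ tends to $-\int_J\sgn(b)\sqrt{[b^2-\nu^2a^2]_+}\,dx$.

The function $u:=w_1+w_2^*$ satisfies $\re(u/w_1)>0$. Hence the increments of $\varphi:=\arg u$ and of $\arg w_1$ differ by less than $\pi$. By \eqref{sys}, $hu'=-ibu-\nu au^*$, and so
\[
h\varphi'=-b+\nu a\sin2\varphi\,.
\]
Suppose first that $a$ and $b$ are constant. If $|b|\le\nu a$, then $\varphi$ is trapped between equilibria. Otherwise $\varphi$ changes by $-\pi\sgn(b)$ over each distance $\pi h/\sqrt{b^2-\nu^2a^2}$. In both cases the increment of $\varphi$ over an interval of length $l$ is within $\pi$ of $-h^{-1}l\sgn(b)\sqrt{[b^2-\nu^2a^2]_+}$.

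In general, given $\eta>0$, divide $J$ into intervals on which the sum of the oscillations of $b$ and $\nu a$ is less than $\eta$. On each interval, $\varphi$ lies between the solutions of the two equations obtained by freezing the coefficients and adding $\pm\eta$ to the right-hand side. Now let $h\downarrow0$ and then $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Let $[s_1,s_2]\subset(-\infty,0)$ be an interval disjoint from $\cS$. Choose $R>1+\|W\|_\infty+|s_1|$ so large that $\cS$ and, by \eqref{large}, all zeros of $T$ lie in $|\zeta|<R$. Let $\psi:=\psi_1(s)\psi_2(y)$, where the factors are smooth and take values in $[0,1]$. We require that $\psi_1=1$ on $[-R,s_1]$, that $\psi_1$ decreases on $[s_1,s_2]$, and that $\psi_1=0$ outside $[-R-1,s_2]$. We also require that $\psi_2=1$ on $[0,R]$ and $\psi_2=0$ on $[R+1,\infty)$. Then the support of $\nabla\psi$ is a compact subset of $\cD$.

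Since $T$ does not vanish on the negative axis, it has finitely many zeros $\zeta_j$ in $\supp\psi$. Apply Green's formula on $\{y>\eta\}$, use the Cauchy--Riemann equations and an integration by parts in the boundary term, and let $\eta\downarrow0$. This gives
\begin{equation}\label{green1}
\iint_{y>0}\log|T|\,\Delta\psi\,ds\,dy=2\pi\sum_j\psi(\zeta_j)+\int\psi_1'(s)\arg T(s)\,ds\,.
\end{equation}
Similarly, two integrations by parts, which involve $\Phi$ only near $\supp\nabla\psi$, give
\begin{equation}\label{green2}
\iint_{y>0}\re\Phi\,\Delta\psi\,ds\,dy=\int\psi_1'(s)\im\Phi(s)\,ds\,.
\end{equation}

We claim that $h$ times the left-hand side of \eqref{green1} tends to the left-hand side of \eqref{green2}. For each $\eta>0$, Lemma~\ref{lem:WKB} shows that $h\log|T|\to\re\Phi$ uniformly on $\supp\nabla\psi\cap\{y\ge\eta\}$. It remains to control the strip $y<\eta$.

By \eqref{Tbasic} and \eqref{large}, there is a constant $C_0$ such that $p:=C_0-h\log|T|\ge0$ on $\Cp$ for all $h\le1$. The function $p$ is superharmonic, and $p(iR)\le C$ for small $h$ by Lemma~\ref{lem:WKB}. A nonnegative superharmonic function dominates its Poisson integral from any horizontal line. Hence $\int_{-R-1}^0p(s+iy)\,ds\le C$, uniformly for $0<y<1/2$. The strip thus contributes $O(\eta)$, uniformly in $h$, and the claim follows.

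Next we compare the boundary terms. At points where $\omega(x;s)^2>0$, the signs of $b$ and $s+W$ differ exactly when $b<0<s+W$. By \eqref{fact2}, this is the same as $U<0<s+W$. Therefore \eqref{boundary} and Lemma~\ref{lem:rotation} give
\[
\im\Phi(s)-\lim_{h\downarrow0}h\arg T(s)=-2G(s)\,,\qquad s\in\supp\psi_1'\,.
\]
Since $G=0$ on $[-R-1,-R]$, dominated convergence now yields
\[
\lim_{h\downarrow0}\pi h\sum_j\psi(\zeta_j)=-\int_{s_1}^{s_2}\psi_1'(s)G(s)\,ds\in[G(s_1),G(s_2)]\,.
\]
The sum lies between $N(s_1)$ and $N(s_2)$. Take first $s_1$ and then $s_2$ to be the given point $s$, and let the other endpoint tend to $s$. By the continuity of $G$ we obtain $\pi hN(s)\to G(s)$.
\end{proof}

\begin{cor}\label{cor:limit}
Suppose that $\cK$ is not the single point $0$. A point $\zeta_o\in\cD$ is a limit of eigenvalues as $\e\downarrow0$ if and only if $\zeta_o\in\cK$. In that case, each neighborhood of $\zeta_o$ contains at least $c/\e$ eigenvalues for small $\e$, where $c>0$ depends on the neighborhood.
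\end{cor}
\begin{proof}
Necessity follows from Theorem~\ref{thm:bound}(a). Conversely, let $\zeta_o\in\cK$, so that $\ell>0$, and let $x_o$ attain the maximum in \eqref{K}. Then $U(x_o)<0$, since $U=0$ would give $W-a\sqrt Q=0$. Also $W(x_o)>0$, so $x_o$ is finite. For $s>-\ell$ the integrand of $G(s)$ is positive near $x_o$, and hence $G$ is strictly increasing on $(-\ell,0)$. Choose an interval $[s_1,s_2]\subset(-\ell,0)\setminus\cS$ as close to $\zeta_o$ as desired. Theorem~\ref{thm:weyl} gives $N(s_2)-N(s_1)\ge c/\e$, and by Theorem~\ref{thm:bound}(b) these eigenvalues approach the interval.
\end{proof}

\section{The Total Number of Eigenvalues}\label{sec:total}
Inside the shadow we have no information on individual eigenvalues. Their total number can nevertheless be computed, because it depends only on the values of $T$ on the real axis.

\subsection{The counting formula.}
\begin{thm}\label{thm:total}
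Let $A>0$ be of class $C^2$ and $S$ of class $C^3$. Suppose that for some $\mu>0$,
\[
A+|A'|+|A''|+|S''|+|S'''|\le Ce^{-\mu|x|}\,,
\]
and that all zeros of $U=\alpha S'-1$ are simple. Suppose also that one of the following holds.
\begin{itemize}
\item[(a)] $U(+\infty)>0$ and $U(-\infty)>0$. In this case set $\zeta_*:=0$.
\item[(b)] $U(+\infty)=U(-\infty)<0$ and $A\ge ce^{-\mu|x|}$. In this case set $\zeta_*:=-U(\pm\infty)$.
\end{itemize}
Then for small $\e$ the number $N$ of eigenvalues is finite, and
\begin{equation}\label{total}
N=\frac1{2\pi\alpha\e}\int\left(\sqrt{(U+\zeta_*)^2+4\alpha^2\zeta_*A^2}-[U]_+\right)dx+O\left(\log\frac1\e\right).
\end{equation}
In case (a) this is \eqref{intro}.
\end{thm}

We use the following notation:
\[
L:=\log(1/h)\,,\qquad E(x):=e^{-\mu|x|}\,,\qquad\mathcal Z:=\{0,\zeta_*\}\,,\qquad d(x):=\min\left(1,\dist(x,U^{-1}(0))\right).
\]
The function $U$ has finitely many zeros, and $|U|\ge cd$. For real $\zeta>0$ with $\zeta\notin\mathcal Z$, the root
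\begin{equation}\label{realroot}
\omega=\sgn(\zeta-\zeta_*)\sqrt{b^2+\zeta a^2}
\end{equation}
is admissible, even if $\zeta\in\cS$. On the positive axis, $\Phi$ will be defined with this root.

\begin{lem}\label{lem:outer}
There is a $K>0$ such that the following holds for small $h$. On the set $J:=\{\zeta>0:\dist(\zeta,\mathcal Z)\ge Kh\}$ we have $|T|\ge1/2$. The increment of $\arg T$ over any interval in $J$ differs from that of $h^{-1}\im\Phi$ by $O(L)$.
\end{lem}
\begin{proof}
Let $\delta:=\dist(\zeta,\mathcal Z)$ and $g:=\gamma/\omega=\kappa P/(2\omega^3)$, where $P:=a'b-aU'$. We claim that
\begin{equation}\label{claim}
\|\gamma\|_1\le C\log(2+1/\delta)\,,\qquad\|g'\|_1+\|g\gamma\|_1\le C(1+1/\delta)\,.
\end{equation}
Since $P'=a''b-aU''$, we have $|P|+|P'|\le CE(|\omega|+a)$. Also $|\omega'|\le C(1+\kappa)E$. If $\delta$ is bounded below, then $|\omega|\ge c(1+\zeta)$, and \eqref{claim} follows at once. Two cases remain.

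\smallskip\noindent{\bf Case 1:} $\zeta=\kappa^2=\delta$ is small. Where $d\le\kappa$ we have $a\ge c$, and elsewhere $|b|\ge cd$. Thus $|\omega|\ge c(d+\kappa)$, and
\[
|\gamma|\le\frac{C\kappa E}{(d+\kappa)^2}\,,\qquad|g'|+|g\gamma|\le\frac{C\kappa E}{(d+\kappa)^4}\,.
\]
The integrals of these bounds are $O(1)$ and $O(\kappa^{-2})$.

\smallskip\noindent{\bf Case 2:} $\zeta=\zeta_*\pm\delta$ is near $\zeta_*>0$. Here $|U+\zeta_*|\le CE\le Ca$. Thus $|\omega|\ge c(\delta+E)$, and
\[
|\gamma|\le\frac{CE}{\delta+E}\,,\qquad|g'|+|g\gamma|\le\frac{CE}{(\delta+E)^2}\,.
\]
The integrals of these bounds are $O(\log(1/\delta))$ and $O(1/\delta)$. This proves \eqref{claim}.

\smallskip
Since $\omega$ and $\gamma$ are real, $|\mathbf z|=1$ and $\re\Phi=0$. If $K$ is large and $h$ is small, then \eqref{z2} and \eqref{claim} give $|z_2|\le1/2$ for $\zeta\in J$. Hence $|z_1|\ge\sqrt3/2$ and $|(\arg z_1)'|\le|\gamma|$. The branch of $\arg z_1(+\infty)$ obtained by continuation from $x=-\infty$ is therefore continuous in $\zeta\in J$, and it is bounded by $\|\gamma\|_1=O(L)$. The result now follows from Lemma~\ref{lem:frame}.
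\end{proof}

\begin{lem}\label{lem:inner}
Let $\zeta_o\in\mathcal Z$. For small $h$, the function $\xi\mapsto T(\zeta_o+h\xi)$ extends analytically to the rectangle $|\re\xi|<2K$, $|\im\xi|<\mu/4$, and it is bounded there by $h^{-C}$.
\end{lem}
\begin{proof}
The vector $\mathbf q:=(e^{i\vartheta}w_1,e^{-i\vartheta}w_2)^T$ satisfies
\[
\mathbf q'=\frac{i\kappa a}h\begin{bmatrix}0&e^{2i\vartheta}\\e^{-2i\vartheta}&0\end{bmatrix}\mathbf q\,,\qquad\mathbf q(-\infty)=(1,0)^T,
\]
and $T=q_1(+\infty)$. In the rectangle, $|\im\vartheta|\le\mu|x|/4$, so the coefficient is bounded by $Ch^{-1}e^{-\mu|x|/2}$. This gives the analytic extension, because $q_1$ is even in $\kappa$.

Let $X:=2L/\mu$. The same bound shows that $\mathbf q$ grows by a bounded factor on each of the half-lines $|x|\ge X$. At $x=\pm X$, the norms of $\mathbf q$ and $\mathbf w$ differ by a factor of at most $h^{-1/2}$. It remains to show that $\mathbf w$ grows by at most $e^{CL}$ on $[-X,X]$. For this we use the inequality $(\log|\mathbf w|)'\le\|\mathbf M-\mathbf M^\dagger\|/(2h)$.

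If $\zeta_o>0$, then $\mathbf M-\mathbf M^\dagger=O(h)$, and we are done.

If $\zeta_o=0$, then $\kappa=O(h^{1/2})$. Choose $K_1$ so large that $|b|\ge cd$ and $|\kappa a|\le|b|/2$ wherever $d\ge K_1h^{1/2}$. The set $d\le K_1h^{1/2}$ consists of finitely many intervals of length $O(h^{1/2})$. On them $\mathbf M-\mathbf M^\dagger=O(h^{1/2})$, so the growth is bounded.

On each of the remaining intervals, take $\omega=b(1+\zeta a^2/b^2)^{1/2}$ and $\theta=\arctan(\kappa a/b)$. The basis $\mathbf e_1,\mathbf e_2$ from Lemma~\ref{lem:frame} is then uniformly bounded and has determinant one. The coordinates of $\mathbf w$ in this basis grow at a rate not exceeding
\[
h^{-1}|\im\omega|+|\gamma|\le Cd^{-1}+Ch^{1/2}d^{-2}\,.
\]
The integral of this bound over $\{|x|\le X,\ d\ge K_1h^{1/2}\}$ is $O(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
By \eqref{Tbasic} and Lemma~\ref{lem:outer}, the real zeros of $T$ lie in the ``layers'' $[0,Kh]$ and, in case (b), $[\zeta_*-Kh,\zeta_*+Kh]$. By Lemma~\ref{lem:inner}, $T$ is analytic near these layers. By \eqref{large}, $T$ has a nonzero limit at infinity. Hence $N$ is finite, and $2\pi N$ is the increment of $\arg T$ along the real axis, indented above the real zeros.

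The layers contribute $O(L)$. This follows from Lemma~\ref{lem:inner}, the bound $|T(\zeta_o+Kh)|\ge1/2$, and Lemma~\ref{lem:backlund} of the appendix. On the negative axis, the continuous argument of Section~\ref{sec:weyl} vanishes at $0$. By \eqref{large}, it tends to $-\|a\|_2^2/(2h)$ as $s\to-\infty$. The negative axis thus contributes exactly $\|a\|_2^2/(2h)$, which cancels the term $h^{-1}\im\Phi(+\infty)$ coming from Lemma~\ref{lem:outer}. We are left with
\begin{equation}\label{assemble}
2\pi hN=-\im\Phi(Kh)+\left\{\im\Phi(\zeta_*-Kh)-\im\Phi(\zeta_*+Kh)\right\}+O(hL)\,,
\end{equation}
where the term in braces is absent in case (a).

At $\zeta=Kh$ we have $\big||\omega|-|b|\big|\le\zeta a^2/|\omega|\le ChE/(d+h^{1/2})$, and the integral of this bound is $O(hL)$. Take the upper sign in case (a) and the lower sign in case (b). Then the functions $\pm|b|-b$ and $\pm|U|-U$ differ by $O(h)$ and vanish outside a fixed interval. Hence
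\[
-\im\Phi(Kh)=\int(\pm|U|-U)\,dx+O(hL)\,.
\]
In case (a) this proves the theorem.

In case (b), let $V:=U+\zeta_*$ and $\omega_*:=(V^2+\zeta_*a^2)^{1/2}$. At $\zeta=\zeta_*\pm Kh$, the functions $\omega-b$ and $\pm\omega_*-V$ differ by $O(h)$, and each of them is $O(E)$. Since $\int\min(h,E)\,dx=O(hL)$, the term in braces equals $2\int\omega_*\,dx+O(hL)$. Thus \eqref{assemble} becomes $2\pi hN=2\int(\omega_*-[U]_+)\,dx+O(hL)$, which is \eqref{total}.
\end{proof}

For $A=A_o\sech x$ and constant $S'<1/\alpha$, the leading term of \eqref{total} is $A_o\sqrt{1-\alpha S'}/\e$. This agrees with the exact hypergeometric spectrum in \cite{DM}. Case (b) also covers, for $\alpha\ne2$, the data $A=\sech x$, $S'=\sech x\tanh x$ used there to illustrate the shadow. We do not claim that the logarithmic remainder is optimal. Boundary values of $U$ other than those in (a) and (b) are not treated.

\subsection{Solitons in modulationally stable data.}
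Suppose that $\inf Q>0$, so that $\cS=\emptyset$ and $W>0$. If $\inf\alpha S'>1$, there are no solitons for small $\e$, by Corollary~\ref{cor:none}. If instead $\alpha S'<1$ somewhere, then letting $s\uparrow0$ in Theorem~\ref{thm:weyl} shows that
\[
\liminf_{\e\downarrow0}\e N\ge\frac1{2\pi\alpha}\int[1-\alpha S']_+\,dx>0\,.
\]
Under the hypotheses of Theorem~\ref{thm:total}, this lower bound is the limit.

For example, let $\alpha=1$, $A=\sqrt2\sech x$, and $S'=2\tanh^2x$. Then $Q\equiv1$, and yet
\[
N=\frac{\sqrt2-\log(1+\sqrt2)}{\pi\e}+O\left(\log\frac1\e\right).
\]
These eigenvalues fill out the segment $|k|\le(\sqrt2-1)/2$ of the imaginary axis.

The count has a simple interpretation. The map of \cite{DM} from stable MNLS modulation data to defocusing NLS modulation data is two-to-one. It retains only $W$ and $a^2Q$, and so it forgets the sign of $U$. Where $U<0$, the density $A^2$ exceeds that of the other preimage by $|U|/\alpha^2$. On the other hand, a soliton with eigenvalue $\zeta$ has mass $(2\e/\alpha)\arg\zeta$, which tends to the mass $2\pi\e/\alpha$ of an algebraic soliton as $\zeta$ approaches the negative axis. Multiplying \eqref{intro} by $2\pi\e/\alpha$ gives $\alpha^{-2}\int[-U]_+\,dx$ in the limit. Thus the mass that the defocusing NLS description loses is exactly that of a gas of nearly algebraic solitons.

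\section{Failure of Exact Confinement}\label{sec:KS}
If $W$ is a negative constant, the shadow collapses to a segment of the line $\re\zeta=-W$, which is a hyperbola in the $k$-plane. By analogy with the theorem of Klaus and Shaw \cite{KS}, DiFranco and Miller conjectured that if, in addition, $A>0$ has a single critical point, then for every $\e$ all eigenvalues lie exactly on this line. The identities \eqref{bloch} give a counterexample.

\begin{thm}
Let $\e=1$, $A=\sech x$, and $S=-2\alpha\tanh x$, so that $W\equiv-1$. For all sufficiently small $\alpha>0$ there is an eigenvalue with $\re\zeta\ne1$.
\end{thm}
\begin{proof}
From \eqref{bloch},
\[
\frac h2\left(\kappa_1n_1+\frac a2n_3\right)'=-\kappa_1(s+W)n_2+\frac h4a'n_3\,.
\]
An eigenfunction with $s+W\equiv0$ must therefore satisfy
\begin{equation}\label{obstruction}
\int A'\left(|v_1|^2-|v_2|^2\right)dx=0\,.
\end{equation}

Put $2k=1+\alpha\lambda$ in \eqref{Lax}, so that $\Lambda=-i\lambda(1+\alpha\lambda/2)$. For $\lambda$ near $i/2$, the Volterra equations for the Jost solutions that decay at $-\infty$ and at $+\infty$ depend analytically on $\lambda$ and continuously on $\alpha\ge0$. At $\alpha=0$ we have the Zakharov--Shabat problem with potential $\sech x$. It has the isolated eigenvalue $\lambda=i/2$ \cite{SY}, with eigenfunction
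\[
\mathbf v=\tfrac12\sech x\,\left(e^{-x/2},\,ie^{x/2}\right)^T.
\]
By Hurwitz's theorem applied to the Wronskian of the Jost solutions, there are eigenvalues $\lambda_\alpha\to i/2$ as $\alpha\downarrow0$. The corresponding left Jost solutions converge pointwise to $\mathbf v$. They are uniformly bounded for $x\le0$. They are also uniformly bounded for $x\ge0$, being bounded multiples of the right Jost solutions. Hence the integral in \eqref{obstruction} tends to
\[
\frac12\int\tanh^2x\,\sech^2x\,dx=\frac13\,,
\]
and \eqref{obstruction} fails for small $\alpha$.
\end{proof}

\section*{Appendix: Jost Solutions and Zero Counting}
\subsection*{The Jost solution.}
The vector $\mathbf m$ solves the Volterra system
\[
m_1(x)=1+\frac{i\kappa}h\int_{-\infty}^xam_2\,dx'\,,\qquad m_2(x)=\frac{i\kappa}h\int_{-\infty}^xe^{2i(\vartheta(x)-\vartheta(x'))}am_1\,dx'\,.
\]
For $\zeta\in\Cp$ the exponential has modulus at most one, so the Neumann series is dominated by that of $e^{|\kappa|\|a\|_1/h}$. Hence $m_1$ is continuous on $\Rb\times\Cp$ and analytic in $\zeta$ for $y>0$, and the first two statements in \eqref{Tbasic} hold. The third follows from \eqref{bloch} with $\kappa_1=0$.

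The function $T$ is the scattering coefficient $S_{22}$ of \cite[Appendix]{DM}. It is shown there that, for $\phi\in L^1(\R)$ and $\im\{k^2\}>0$, this coefficient is the Wronskian of the Jost solutions that decay exponentially at $-\infty$ and at $+\infty$. Its zeros are therefore the eigenvalues.

\subsection*{Backlund's argument.}
\begin{lem}\label{lem:backlund}
Let $\mathcal R$ be an open rectangle symmetric about the real axis, and let $[\xi_1,\xi_2]\subset\mathcal R\cap\R$. Suppose that $f$ is analytic in $\mathcal R$, with $|f|\le B$, $f(\xi_1)\ne0$, and $|f(\xi_2)|\ge1/2$. Then the increment of $\arg f$ along $[\xi_1,\xi_2]$, indented above the zeros of $f$, has modulus at most $C\log(4B)$. The constant $C$ depends only on $\mathcal R$, $\xi_1$, and $\xi_2$.
\end{lem}
\begin{proof}
Multiplying by a constant of modulus one, we may assume that $f(\xi_2)>0$. Let $\tilde f(\xi):=\frac12(f(\xi)+f(\xi^*)^*)$, which equals $\re f$ on the real axis. Map $\mathcal R$ conformally onto the unit disk so that $\xi_2\mapsto0$. Jensen's formula then shows that $f$ and $\tilde f$ each have at most $C\log(4B)$ zeros on $[\xi_1,\xi_2]$, counted with multiplicity. Between consecutive zeros of $\tilde f$, the argument of $f$ changes by at most $\pi$. Each indentation contributes $-\pi$ times the multiplicity of the zero of $f$.
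\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} H. Bahouri and G. Perelman, \emph{Global well-posedness for the derivative nonlinear Schr\"odinger equation}, Invent. Math. \textbf{229} (2022), 639--688.
\bibitem{DM} J. C. DiFranco and P. D. Miller, \emph{The semiclassical modified nonlinear Schr\"odinger equation I: modulation theory and spectral analysis}, Physica D \textbf{237} (2008), 947--997; arXiv:nlin/0702028.
\bibitem{DM2} J. C. DiFranco and P. D. Miller, \emph{The semiclassical modified nonlinear Schr\"odinger equation II: asymptotic analysis of the Cauchy problem. The elliptic region for transsonic initial data}, arXiv:1208.1541.
\bibitem{DMM} J. C. DiFranco, P. D. Miller, and B. K. Muite, \emph{On the modified nonlinear Schr\"odinger equation in the semiclassical limit: supersonic, subsonic, and transsonic behavior}, arXiv:1111.1036.
\bibitem{FHK} S. Fujii\'e, N. Hatzizisis, and S. Kamvissis, \emph{Semiclassical WKB problem for the non-self-adjoint Dirac operator with an analytic rapidly oscillating potential}, arXiv:2204.07089.
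\bibitem{JLPS} R. Jenkins, J. Liu, P. Perry, and C. Sulem, \emph{Global well-posedness for the derivative nonlinear Schr\"odinger equation}, arXiv:1710.03810.
\bibitem{JM} R. Johnson and J. Moser, \emph{The rotation number for almost periodic potentials}, Comm. Math. Phys. \textbf{84} (1982), 403--438.
\bibitem{Kam} A. M. Kamchatnov, \emph{Asymptotic integrability and its consequences}, arXiv:2501.15143.
\bibitem{KN} D. J. Kaup and A. C. Newell, \emph{An exact solution for a derivative nonlinear Schr\"odinger equation}, J. Math. Phys. \textbf{19} (1978), 798--801.
\bibitem{KPR} M. Klaus, D. E. Pelinovsky, and V. M. Rothos, \emph{Evans function for Lax operators with algebraically decaying potentials}, J. Nonlinear Sci. \textbf{16} (2006), 1--44.
\bibitem{KS} M. Klaus and J. K. Shaw, \emph{Purely imaginary eigenvalues of Zakharov--Shabat systems}, Phys. Rev. E \textbf{65} (2002), 036607; \emph{On the eigenvalues of Zakharov--Shabat systems}, SIAM J. Math. Anal. \textbf{34} (2003), 759--773.
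\bibitem{M01} P. D. Miller, \emph{Some remarks on a WKB method for the nonselfadjoint Zakharov--Shabat eigenvalue problem with analytic potentials and fast phase}, Physica D \textbf{152--153} (2001), 145--162.
\bibitem{SY} J. Satsuma and N. Yajima, \emph{Initial value problems of one-dimensional self-modulation of nonlinear waves in dispersive media}, Progr. Theoret. Phys. Suppl. \textbf{55} (1974), 284--306.
\bibitem{SSW} L. I. Schiff, H. Snyder, and J. Weinberg, \emph{On the existence of stationary states of the mesotron field}, Phys. Rev. \textbf{57} (1940), 315--318.
\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986, Chapter IX.
\bibitem{WZBK} Z. Wolski, Z. Zhang, G. Biondini, and G. Kova\v{c}i\v{c}, \emph{Semiclassical dynamics and coherent soliton ensembles in the derivative nonlinear Schr\"odinger equation with periodic initial conditions}, arXiv:2511.23418.
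\end{thebibliography}
\end{document}
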